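\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,latexsym,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{claim}{Claim}

\begin{document}

\title{A short proof of a Dirac-type theorem for uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Dirac (1952), a connected graph on more than $2k+1$ vertices with no path of length $2k+1$ has a vertex of degree at most $k$. Ma, Hou and Gao (2020) extended this to Berge paths in $n$-vertex $r$-graphs. They proved the bound $\binom{k}{r-1}$ for $k>r\ge4$ and $n>2k+1$, where they also found the extremal hypergraphs, and for $k\ge r\ge3$ and $n>2k(r-1)$. In this paper, we give a short self-contained proof of their theorem which treats all $k\ge r\ge 3$ at once. We show that minimum degree $\binom{k-1}{r-1}+k$ already forces the hypergraph to be a subgraph of one of the two extremal constructions. In particular, the condition $n>2k(r-1)$ can be relaxed to $n>2k+1$, which is best possible.
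\end{abstract}

\section{Introduction}
An {\it $r$-graph} $H$ consists of a finite vertex set $V(H)$ and a set $E(H)$ of $r$-element subsets of $V(H)$, its edges. We write $e(H)$ for the number of edges, $d_H(v)$ for the number of edges containing a vertex $v$, and $\delta_1(H)$ for the minimum of $d_H(v)$. The set of vertices other than $v$ that share an edge with $v$ is denoted by $N(v)$. We put $[a,b]=\{a,a+1,\ldots,b\}$, and $X\pm1=\{x\pm1: x\in X\}$ for a set $X$ of integers or residues.

Our starting point is a classical result on graphs.

\begin{thm}[Dirac~\cite{Dirac52}]\label{THM: Dirac}
A connected graph $G$ with more than $2k+1$ vertices and $\delta_1(G)>k$ has a path of length $2k+1$.
\end{thm}

The extremal graphs were described by Ali and Staton~\cite{AS96}, and the corresponding problem for the number of edges was solved by Erd\H{o}s and Gallai~\cite{EG59}.

A {\it Berge path} of length $t$ is a sequence $P=v_0e_1v_1\cdots e_tv_t$ of distinct vertices $v_i$ and distinct edges $e_i$ with $v_{i-1},v_i\in e_i$. A {\it Berge cycle} $C$ of length $t\ge 2$ consists of distinct vertices $w_i$ and distinct edges $f_i$, indexed by $i\in\mathbb Z_t$, with $w_i,w_{i+1}\in f_i$. The $v_i$ and the $w_i$ are the {\it key vertices}; they form the sets $K(P)$ and $K(C)$. An $r$-graph is {\it connected} if any two of its vertices are the ends of a Berge path.

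Gy\H{o}ri, Katona and Lemons~\cite{GKL16} and Davoodi et al.~\cite{DGMT18} carried the Erd\H{o}s--Gallai Theorem over to Berge paths; for connected hypergraphs see~\cite{FKL19,LL26,ZGZ26}. Sharp minimum degree conditions for long Berge cycles are due to Kostochka, Luo and McCourt~\cite{KLM1,KLM2,KLM3}. The problem for Berge paths has the following extremal constructions.

Take disjoint sets $A$ and $B$ of sizes $k$ and $n-k$. The edges of $S_r(n,k)$ are the $r$-subsets of $A\cup B$ with at most one vertex in $B$, and the edges of $S'_r(n,k)$ are those with exactly one. For $n=sk+1$, the $r$-graph $S(sK_{k+1}^r,1)$ is obtained by gluing $s$ complete $r$-graphs of order $k+1$ at one vertex, the {\it center}. Containment in these $r$-graphs is understood up to isomorphism.

\begin{prop}\label{PROP: Extremal}
Let $k\ge r\ge2$ and $n>2k+1$, and let $H$ be an $n$-vertex subgraph of $S_r(n,k)$, or of $S(sK_{k+1}^r,1)$ with $n=sk+1$. Then $H$ has no Berge path of length $2k+1$, and $\delta_1(H)\le\binom{k}{r-1}$. Equality holds exactly when $H\supseteq S'_r(n,k)$ or $H=S(sK_{k+1}^r,1)$, respectively.
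\end{prop}
\begin{proof}
A Berge path has at most $2k+1$ key vertices: in the first case no two consecutive ones lie in $B$, and in the second they are covered by two of the cliques. In the host $r$-graph, a vertex of $B$, respectively a non-central vertex, has degree $\binom{k}{r-1}$. This gives the bound, and equality forces $H$ to contain every edge through such a vertex. Conversely, a vertex of $A$ has degree $(n-k)\binom{k-1}{r-2}\ge\binom{k}{r-1}$ in $S'_r(n,k)$, and the center has degree $s\binom{k}{r-1}$.
\end{proof}

\begin{thm}[Ma, Hou and Gao, Theorem 1.6 in~\cite{MHG}]\label{THM: MHG}
Suppose that $H$ is a connected $r$-graph on $n>2k+1$ vertices without a Berge path of length $2k+1$.

(1) For $k>r\ge4$ we have $\delta_1(H)\le\binom{k}{r-1}$, with equality if and only if $S'_r(n,k)\subseteq H\subseteq S_r(n,k)$ or $H\cong S(sK_{k+1}^r,1)$.

(2) For $k\ge r\ge2$ and $n>2k(r-1)$ we have $\delta_1(H)\le\binom{k}{r-1}$.
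\end{thm}

The proof in~\cite{MHG}, the only one we know of, has separate arguments for $k>r\ge4$, for the exceptional pair $(k,r)=(5,4)$, for $k>r=3$ and for $k=r$. The last two split into many further cases. In this paper, we replace all of them by a single proof of the following statement.

\begin{thm}\label{THM: Main}
Let $k\ge r\ge3$, and let $H$ be a connected $r$-graph on $n>2k+1$ vertices without a Berge path of length $2k+1$. If
\begin{equation}\label{EQN: degree}
\delta_1(H)\ge\binom{k-1}{r-1}+k,
\end{equation}
then $H\subseteq S_r(n,k)$, or $n=sk+1$ and $H\subseteq S(sK_{k+1}^r,1)$.
\end{thm}

\noindent{\bf Remarks:} (1) Theorem~\ref{THM: MHG} follows in a few lines, and the hypothesis $n>2k(r-1)$ turns out to be unnecessary. The complete $r$-graph on $2k+1$ vertices shows that $n>2k+1$ is needed.

(2) As printed in~\cite{MHG}, part (2) assumes only $n>2k(r-1)$. This admits one more case, $r=2$ and $n=2k+1$, in which $K_{2k+1}$ is a counterexample. We have left that case out of the statement.

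(3) The local operations we use are known. Crossing chords and rotations go back to Dirac~\cite{Dirac52} and P\'osa~\cite{Posa76}. Lemma~\ref{LEM: ends} collects parts of Corollary~2.4 and Proposition~2.5 of~\cite{MHG}, and the idea of first examining cycles as long as a longest path is used there for part (2). The chord argument in Claim~\ref{CLA: free} and the count in Claim~\ref{CLA: alternate} follow Section~4 of~\cite{KLM2}; see also~\cite{CL26}. The first edge of a path is exchanged, as in Claim~\ref{CLA: intervals}, in both~\cite{MHG} and~\cite{CL26}. The saving comes from working at the threshold~\eqref{EQN: degree}, and from Claims~\ref{CLA: intervals} and~\ref{CLA: closed}, which take the place of the case analysis.

\medskip
Section 2 contains some elementary facts. Theorems~\ref{THM: Main} and~\ref{THM: MHG} are proved in Section 3, without appeal to any earlier result, and Section 4 comments on the limits of the argument.

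\section{Preliminaries and lemmas}
From now on, paths and cycles are Berge paths and Berge cycles, and $\ell(H)$ is the maximum length of a path in $H$. Given a path or a cycle, we call an edge of $H$ {\it free} if it is not one of its edges. When we describe a new path or cycle, dots stand for a segment of the old one, with its old edges.

\begin{obs}\label{OBS: open}
Let $C$ be a cycle of length $m$, and let $h$ be an edge that meets $K(C)$ and contains a vertex $u\notin K(C)$. Then some path of length $m$ starts at $u$, has key vertex set $K(C)\cup\{u\}$, and uses only $h$ and edges of $C$.
\end{obs}
\begin{proof}
If $h=f_i$, take $u\,f_i\,w_{i+1}\cdots w_i$. If $h$ is free, go from $u$ through $h$ to $K(C)$ and continue around $C$.
\end{proof}

In a connected $r$-graph such an edge $h$ exists unless $K(C)=V(H)$. This proves the following standard fact (see~\cite{GKL16}).

\begin{lem}\label{LEM: cycle}
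A connected $r$-graph $H$ with more than $\ell(H)+1$ vertices has no cycle of length $\ell(H)+1$.
\end{lem}

For a path $P=v_0e_1v_1\cdots e_tv_t$ we define three subsets of $[1,t]$:
\begin{align*}
F(P)&=\{i:\text{some free edge contains $v_0$ and $v_i$}\},\\
L(P)&=\{i: v_0\in e_i\}\cup F(P),\\
R(P)&=\{i: v_t\in e_i\}\cup\{i:\text{some free edge contains $v_t$ and $v_{i-1}$}\}.
\end{align*}
We write $F,L,R$ when the path is $P$. Note that $1\in L$ and $t\in R$, and that reversing $P$ interchanges $L$ and $R$ up to the reflection $i\mapsto t+1-i$.

\begin{lem}\label{LEM: ends}
Let $P=v_0e_1v_1\cdots e_tv_t$ be a longest path in an $r$-graph $H$.

(a) Every free edge containing $v_0$ lies in $\{v_0\}\cup\{v_i:i\in F\}$. Consequently, $d_H(v_0)\le\binom{|F|}{r-1}+|L|$.

(b) If $t\ge2$ and $H$ has no cycle of length $t$ or $t+1$, then
\[(F\cup\{1\})\cap R=\emptyset\quad\text{and}\quad L\cap(R+1)=\emptyset.\]
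\end{lem}
\begin{proof}
(a) A free edge containing $v_0$ and a vertex outside $K(P)$ would extend $P$.

(b) No free edge contains both $v_0$ and $v_t$, as it would close a cycle of length $t+1$. Also $v_t\notin e_1$, or else $v_1\cdots v_t\,e_1\,v_1$ is a cycle of length $t$. Thus $1\notin R$.

Let $i\in R$. Then $v_{i-1}$ and $v_t$ lie in an edge $h$ that is free or equal to $e_i$, and we have the path
\[v_0\cdots v_{i-1}\,h\,v_t\cdots v_i.\]
It uses no free edge of $P$ through $v_0$. If $i\in F$, such an edge closes it into a cycle of length $t+1$. If $i+1\in L$, delete its last edge $e_{i+1}$ and its last vertex $v_i$. Then $e_{i+1}$ or a free edge of $P$ joins $v_{i+1}$ to $v_0$ and closes a cycle of length $t$.
\end{proof}

The degree condition will mostly be used in the following form, which is immediate from $\binom{k-2}{r-1}<\binom{k-1}{r-1}$ and the monotonicity of $\binom{a}{r-1}$ in $a$.

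\begin{obs}\label{OBS: count}
Let $k\ge r\ge3$, and let $a,b\ge0$ be integers such that $\binom{a}{r-1}+b\ge\binom{k-1}{r-1}+k$. If $b\le k$ then $a\ge k-1$, and if $b\le k-1$ then $a\ge k$. In particular, $\max\{a,b\}\ge k$.
\end{obs}

\section{The proofs of Theorems~\ref{THM: Main} and~\ref{THM: MHG}}
Let $H$ be as in Theorem~\ref{THM: Main}, and put $t=\ell(H)\le2k$. Since $F\subseteq L$, Lemma~\ref{LEM: ends}(a) and Observation~\ref{OBS: count}, applied at both ends, give
\begin{equation}\label{EQN: LR}
|L(P)|\ge k\quad\text{and}\quad|R(P)|\ge k\quad\text{for every longest path }P.
\end{equation}
In particular $t\ge k\ge 3$. By the definition of $t$ and Lemma~\ref{LEM: cycle}, $H$ has neither a path nor a cycle of length $t+1$. We show that the first conclusion of Theorem~\ref{THM: Main} holds if $H$ has a cycle of length $t$, and the second if it has none.

\subsection{Proof of Theorem~\ref{THM: Main} with a cycle of length $t$}
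Let $C$ be any cycle of length $t$, with key vertices $w_i$ and edges $f_i\supseteq\{w_i,w_{i+1}\}$ for $i\in\mathbb Z_t$. Put $U=V(H)\setminus K(C)$, so that $|U|\ge2$.

\begin{claim}\label{CLA: one}
Every free edge has at most one vertex in $U$.
\end{claim}
\begin{proof}
Call a free edge {\it bad} if it has at least two vertices in $U$. Let $g$ be bad, let $u\in g\cap U$, and let $h\ne g$ be any edge containing $u$; there is one since $d_H(u)\ge2$. If $h$ met $K(C)$, then Observation~\ref{OBS: open} would give a path of length $t$ starting at $u$, and $g$ would extend it. So $h\subseteq U$, and $h$ is bad. Interchanging $g$ and $h$ gives $g\subseteq U$. Hence all bad edges lie in $U$, and every edge meeting a bad edge is bad. As $H$ is connected, there is no bad edge.
\end{proof}

\begin{claim}\label{CLA: free}
Every $u\in U$ lies in a free edge.
\end{claim}
\begin{proof}
Suppose that $u$ does not, and let $M=\{i:u\notin f_i\}$, a proper subset of $\mathbb Z_t$. By~\eqref{EQN: degree} and $\binom{k-1}{r-1}\ge k-r+1$, we have $|M|=t-d_H(u)\le r-1$. Let $g$ be a free edge and put $G=\{i:w_i\in g\}$. We shall use twice that no nonempty proper subset of $\mathbb Z_t$ is invariant under a shift by $1$.

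Assume that $g$ contains some $u'\in U$. Then $u'\ne u$, and $|G|=r-1$ by Claim~\ref{CLA: one}. If $i\in G\setminus M$, then $u'\,g\,w_i\,f_{i-1}\cdots w_{i+1}\,f_i\,u$ is a path of length $t+1$. Hence $G\subseteq M$, and reversing $C$ gives $G-1\subseteq M$. So $G=M=G-1$, which is impossible.

Thus $|G|=r$. If $i,j\in G\setminus M$ are distinct, then
\[u\,f_i\,w_{i+1}\cdots w_j\,g\,w_i\cdots w_{j+1}\,f_j\,u,\]
where the first segment runs forwards and the second backwards, is a cycle of length $t+1$. Hence $|G\setminus M|\le1$, which forces $|M|=r-1$ and $M\subseteq G$. Reversing $C$ gives $M+1\subseteq G$. As $M\ne M+1$, we get $G=M\cup(M+1)$.

So there is at most one free edge, and $e(H)\le t+1<n$. This contradicts $e(H)\ge n\delta_1(H)/r>n$.
\end{proof}

\begin{claim}\label{CLA: alternate}
We have $t=2k$, and for each $u\in U$ the set $N(u)$ is either $\{w_i:i\text{ even}\}$ or $\{w_i:i\text{ odd}\}$.
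\end{claim}
\begin{proof}
Fix $u$. The assertion depends only on the cyclic sequence of key vertices, so we may choose the edges of $C$ to maximize the number $b$ of them that contain $u$. Let $J$ be the set of all $i$ such that some free edge contains $u$ and $w_i$, and put $a=|J|$. Claims~\ref{CLA: one} and~\ref{CLA: free} give $a\ge r-1$ and $d_H(u)\le\binom{a}{r-1}+b$.

If $i\in J$, then $u\notin f_{i-1}\cup f_i$, since otherwise $u$ could be inserted into $C$ next to $w_i$. Moreover $i+1\notin J$. Indeed, two distinct free edges joining $u$ to $w_i$ and to $w_{i+1}$ would again insert $u$, and a single free edge containing all three vertices could replace $f_i$ and increase $b$. Hence $u$ is missing from at least $2a$ edges of $C$, that is, $2a+b\le t\le2k$.

The function $\binom{x}{r-1}-2x$ is nondecreasing on the integers $x\ge r-1$, because $\binom{x}{r-2}\ge r-1\ge2$ there. So $a\le k-1$ would give
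\[d_H(u)\le\binom{a}{r-1}+2k-2a\le\binom{k-1}{r-1}+2,\]
contrary to~\eqref{EQN: degree}. Therefore $a=k$, $b=0$ and $t=2k$. As $J$ has no two consecutive elements, the claim follows.
\end{proof}

By Claim~\ref{CLA: alternate}, an edge meeting $U$ contains no two consecutive key vertices, so it is free. Any two vertices $u,u'\in U$ satisfy $N(u)=N(u')$. Otherwise there are edges $g\supseteq\{u,w_i\}$ and $g'\supseteq\{u',w_{i+1}\}$, distinct by Claim~\ref{CLA: one}, and $u\,g\,w_i\,f_{i-1}\cdots w_{i+1}\,g'\,u'$ is a path of length $t+1$. Denote this common $k$-element neighborhood by $A$.

Now let $w_i\notin A$, and take distinct $u,u'\in U$. Each of $w_{i-1},w_{i+1}\in A$ lies together with $u$ in at least $d_H(u)-\binom{k-1}{r-1}\ge k$ edges. Using two distinct such edges, we replace $w_i$ by $u$ in $C$. The new cycle has length $t$, and neither $w_i$ nor $u'$ is a key vertex of it. The previous paragraph, applied to this cycle, gives $N(w_i)=N(u')=A$. Thus $N(v)=A$ for all $v\notin A$, and $H\subseteq S_r(n,k)$.\qed

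\subsection{Proof of Theorem~\ref{THM: Main} with no cycle of length $t$}
Here Lemma~\ref{LEM: ends}(b) applies. Let $P=v_0e_1v_1\cdots e_tv_t$ be any longest path.

\begin{claim}\label{CLA: intervals}
We have $t=2k$, $L=[1,k]$ and $R=[k+1,2k]$.
\end{claim}
\begin{proof}
The sets $L$ and $R+1$ are disjoint subsets of $[1,t+1]$, so $|L|+|R|\le2k+1$. By~\eqref{EQN: LR} and symmetry we may assume that $|L|=k$. Put
\[W=[1,t+1]\setminus\bigl(R\cup(R+1)\bigr)\subseteq[1,t-1].\]
By Lemma~\ref{LEM: ends}(b), $F\cup\{1\}\subseteq W$. We show that $|W|\ge k$.

Lemma~\ref{LEM: ends}(a) and Observation~\ref{OBS: count} give $|F|\ge k-1$, which suffices if $1\notin F$. If $1\in F$, replace $e_1$ by a free edge containing $v_0$ and $v_1$ to get a longest path $P'$. As $1\notin R$, neither of the two exchanged edges contains $v_t$. So $R(P')=R$, and hence $F(P')\subseteq W$. By Lemma~\ref{LEM: ends}(a) for $P'$ and for $P$, the edge $e_1$ and all free edges of $P$ through $v_0$ lie in $\{v_0\}\cup\{v_i:i\in W\}$. Every other edge through $v_0$ is an $e_i$ with $i\in L\setminus\{1\}$. Therefore $d_H(v_0)\le\binom{|W|}{r-1}+k-1$, and $|W|\ge k$ by Observation~\ref{OBS: count}.

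It follows that
\[k+1\le|R|+1\le|R\cup(R+1)|=t+1-|W|\le k+1.\]
Equality holds throughout, so $t=2k$ and $R$ consists of $k$ consecutive integers. Since $t\in R$, we get $R=[k+1,2k]$. As $|R|=k$, the same argument applies to the reverse of $P$ and gives $L=[1,k]$.
\end{proof}

\begin{claim}\label{CLA: closed}
Every edge meeting $Y=\{v_0,\ldots,v_{k-1}\}$ lies in $X=Y\cup\{v_k\}$.
\end{claim}
\begin{proof}
Let $\mathcal P$ be the set of longest paths that start with the vertices of $Y$, in some order, and end with $v_ke_{k+1}\cdots e_{2k}v_{2k}$. Let $Q=x_0h_1x_1\cdots h_{2k}x_{2k}\in\mathcal P$. By Claim~\ref{CLA: intervals} we have $L(Q)=[1,k]$. So every free edge of $Q$ through $x_0$ lies in $X$, and none of $e_{k+1},\ldots,e_{2k}$ contains $x_0$. Also, for each $i\in[1,k]$ there is a rotated path
\[Q_i=x_{i-1}\cdots x_0\,g\,x_i\cdots x_{2k}\in\mathcal P,\]
where we take for $g$ a free edge of $Q$ if $i\in F(Q)$, and $g=h_i$ otherwise. In particular, every vertex of $Y$ is the first vertex of a path in $\mathcal P$.

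Suppose that an edge $e\not\subseteq X$ meets $Y$. Given $Q\in\mathcal P$, choose $i\in[1,k]$ with $x_{i-1}\in e$. Since $e$ contains the first vertex of $Q_i$, it is one of the first $k$ edges of $Q_i$. Each of these lies in $X$ or is one of $h_1,\ldots,h_k$. Hence {\it $e$ is one of the first $k$ edges of every path in $\mathcal P$.}

Write $e=h_j$ with $j\le k$. The path $Q_j$ must also use $e$, so $g=h_j$ in this rotation, and $x_0\in e$. As $Q$ was arbitrary, $Y\subseteq e$. But $e$ also has a vertex outside $X$, so $|e|\ge k+1>r$, a contradiction.
\end{proof}

Put $z=v_k$, and consider the components of the graph on $V(H)\setminus\{z\}$ in which two vertices are adjacent if they share an edge of $H$. Every edge of $H$ lies in the union of $\{z\}$ and one component. By Claim~\ref{CLA: closed}, $Y$ is a component.

Let $D$ be any other component. Take a longest path $y_0\cdots y_m$ subject to $y_m=z$ and $y_0,\ldots,y_{m-1}\in D$; here $m\ge1$ because $H$ is connected. By maximality, each of its free edges through $y_0$ lies in $\{y_0,\ldots,y_m\}$. So $d_H(y_0)\le\binom{m}{r-1}+m$, and $m\ge k$ by Observation~\ref{OBS: count}. The edges of this path meet $D$, while $e_1,\ldots,e_k$ do not, so it can be continued along $v_ke_k\cdots e_1v_0$. The result has length $m+k\ge2k$. Hence $m=k$ and the result is a longest path. Applying Claim~\ref{CLA: closed} to it, we get $D=\{y_0,\ldots,y_{k-1}\}$.

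Thus every component has exactly $k$ vertices. If there are $s$ components, then $n=sk+1$ and $H\subseteq S(sK_{k+1}^r,1)$ with center $z$.\qed

\subsection{Proof of Theorem~\ref{THM: MHG}}
We use the identity $\binom{k}{r-1}=\binom{k-1}{r-1}+\binom{k-1}{r-2}$.

(1) For $k>r\ge4$ we have $\binom{k-1}{r-2}\ge\binom{k-1}{2}\ge k$. So $\delta_1(H)\ge\binom{k}{r-1}$ implies~\eqref{EQN: degree}. Theorem~\ref{THM: Main} and Proposition~\ref{PROP: Extremal} now give both the bound and the characterization of equality.

(2) We assume only $n>2k+1$. Suppose that $\delta_1(H)>\binom{k}{r-1}$. For $k\ge r\ge3$ we have $\binom{k-1}{r-2}\ge k-1$, so~\eqref{EQN: degree} holds, and Theorem~\ref{THM: Main} contradicts Proposition~\ref{PROP: Extremal}.

The case $r=2$ is Theorem~\ref{THM: Dirac}, whose usual proof we recall. For a longest path $v_0\cdots v_t$, the subsets $\{i:v_0v_i\in E(H)\}$ and $\{i:v_{i-1}v_t\in E(H)\}$ of $[1,t]$ have more than $k$ elements each. As $t\le 2k$, they have a common element $i$. Then $v_0\cdots v_{i-1}v_t\cdots v_iv_0$ is a cycle of length $t+1$, contrary to Lemma~\ref{LEM: cycle}.\qed

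\section{Remarks}
For $k>r\ge4$, Theorem~\ref{THM: Main} is a stability version of Theorem~\ref{THM: MHG}~(1): the two structures persist when the minimum degree falls below $\binom{k}{r-1}$ by as much as $\binom{k-1}{r-2}-k$. We have not tried to optimize the term $k$ in~\eqref{EQN: degree}. For $r=3$ and for $r=k$, the right side of~\eqref{EQN: degree} equals $\binom{k}{r-1}+1$. In these cases the argument gives the sharp bound for all $n>2k+1$ but, like~\cite{MHG}, does not list the extremal hypergraphs. It also says nothing about the range $k<r$, which is posed as a problem in~\cite{MHG}.

\end{document}
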